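\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round,authoryear]{natbib}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{observation}{Observation}[section]

\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Eh}{\widehat{\mathcal E}}
\newcommand{\Et}{\widetilde{\mathcal E}}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\Lo}{\mathcal L}
\newcommand{\Z}{\mathcal Z}
\newcommand{\dom}{\mathit{dom}}

\title{\textsc{Local Tests and Unique Menu-Choice Experiments on Restricted Preference Domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}

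\begin{document}
\maketitle

\begin{abstract}
A planner uses choices from menus to learn a subject's preference type and nothing more. When every ranking is admissible, \citet{kumar} characterizes the type spaces for which this is possible and constructs their unique irreducible experiments. We extend the characterization and the construction to a class of domains that we call regular. It includes the unrestricted, single-dipped and single-peaked domains, single-peaked domains on trees, and all domains defined by dominance. On a regular domain, identifiability of a connected type space can be tested four alternatives at a time. Each identifiable type space has a unique irreducible experiment among those whose menus cannot be split into smaller ones, and we give it explicitly. The class is exact: on every other domain, some identifiable type space is disconnected or has two such experiments. The number four cannot be lowered, and no fixed number suffices once the subject may be asked to select two or more alternatives from a menu.
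\end{abstract}

\section{Introduction}

A planner often needs only part of a subject's ranking of a finite set of alternatives, and may be obliged not to learn the rest. The planner's objective is then a \emph{type space}, a partition of the admissible preferences. The planner offers a collection of menus, called an \emph{experiment}, and observes the subject's favorite in each. A type space is \emph{identifiable} if some experiment separates two preferences exactly when their types differ.

\citet[Theorem 4.1 and Corollary 5.1]{kumar} solves the identification problem when all rankings are admissible. A type space is identifiable if and only if its types are connected in the permutohedron and its boundary satisfies a condition called face consistency. In that case there is a unique identifying experiment without redundant menus, and it can be read off the boundary.

In many applications the planner knows something about preferences in advance. One product may dominate another, or preferences over locations may be single-peaked. We ask how much of Kumar's theorem survives such knowledge. Taken literally, almost none of it can be carried over unchanged. Unless all admissible preferences share their top alternative, connectedness and uniqueness hold together only on the unrestricted domain (Proposition~\ref{rigid}). The immediate obstacle is that a menu may reveal exactly the same information as a collection of smaller menus inside it. We call a menu \emph{prime} if this does not happen. Every experiment can be replaced by one with prime menus. On the unrestricted domain every menu is prime, so confining attention to prime menus changes nothing there.

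Our main result (Theorem~\ref{main}) applies to \emph{regular} domains. Regularity has two parts. First, any two admissible preferences are joined by a shortest sequence of adjacent swaps within the domain. Second, for each pair of alternatives, the sets that can lie below a swap of that pair are closed under intersection. On such a domain, a set of edges of the permutohedron is identifiable if and only if it obeys two rules, each involving at most four alternatives. It then has a unique irreducible experiment with prime menus, given by an explicit formula. Unlike face consistency, the rules require no search for minimal hexagons across the permutohedron.

The hypothesis cannot be weakened. Theorem~\ref{exact} shows that a domain is regular if and only if each of its identifiable type spaces is connected and has a unique irreducible experiment with prime menus. This determines, among all domains, those on which the two structural conclusions of Kumar's theory hold.

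We also locate the limits of local testing. Three alternatives at a time are not enough (Example~\ref{four}). On a simple domain that is not regular, even $n-1$ of the $n$ alternatives are not enough (Example~\ref{cycle}). The same is true on the unrestricted domain if the subject may be asked for her two best alternatives in a menu (Theorem~\ref{setvalued}). We do not determine all domains on which the local test alone, without uniqueness, remains valid.

\subsection{Related literature}

The closest paper is \citet{kumar}, whose model and notation we adopt. \citet{ach} show that identifiability is equivalent to elicitability with acts, and first proved uniqueness of the irreducible experiment on the unrestricted domain. \citet{hl} introduce the labeled permutohedron and also consider restricted domains and set-valued choices. They require an experiment to determine the type, but allow it to reveal more.

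On the unrestricted domain, our two rules have a precedent in another field. \citet{morton} associate an edge that swaps $x$ and $y$ below a set $U$ with the statement that $x$ and $y$ are conditionally independent given $U$. Under this dictionary, the edges that an experiment fails to distinguish form an ascending, or stable, independence relation, a notion first studied by \citet{matus}. Our first rule corresponds to the strong union rule of \citet{nvg}, and our second to their contraction and strong contraction rules. For the unrestricted domain, the equivalence of (i) and (iii) in Theorem~\ref{main} can be obtained by translating their Theorem~3.8. The alternating-sum argument for Corollary~\ref{types} likewise parallels their Theorem~5.3. We claim no priority for these special cases. Those arguments use the full lattice of subsets. Our contribution is the theory for restricted domains, the exact description of its scope, and the impossibility result for set-valued choices.

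Paths without restoration come from \citet{sato}, and single-peakedness on trees from \citet{demange}. The intersection-closed families that appear below are convex geometries in the sense of \citet{ej}.

\subsection{Organization of the paper}

Section~\ref{model} sets up the model, and Section~\ref{examples} gives three motivating examples. Section~\ref{result} states the main result and its converse. Section~\ref{typesec} turns to type spaces and lotteries. Section~\ref{apps} treats particular domains and set-valued choices. Proofs are collected in the Appendix.

\section{The Model}\label{model}

There is a finite set $X$ of $n\geq 3$ alternatives, and $\mathcal P$ is the set of linear orders on $X$. A \emph{domain} is a nonempty set $\D\subseteq\mathcal P$. A \emph{type space} $T$ is a partition of $\D$, and $t(P)$ is the type containing $P$. We abbreviate $S\cup\{z\}$ to $S+z$ and $S\setminus\{z\}$ to $S-z$.

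A \emph{menu} is a set $M\subseteq X$ with at least two elements, and $\dom_P(M)$ is its best element under $P$. An \emph{experiment} $\M$ is a possibly empty set of menus. It induces the type space $\mathcal R_\M$ that groups together the preferences in $\D$ making the same choice from each menu of $\M$. We say that $\M$ \emph{identifies} $\mathcal R_\M$, and call type spaces of this form \emph{identifiable}. An experiment is \emph{irreducible} if deleting any one of its menus changes the induced type space.

\begin{definition}
A menu $M$ is \emph{prime} if there is no experiment $\mathcal N$, consisting of proper subsets of $M$, such that $\mathcal R_{\mathcal N}=\mathcal R_{\{M\}}$. An experiment is \emph{prime} if all its menus are prime.
\end{definition}

By induction on size, every menu induces the same type space as some collection of prime menus contained in it. Every identifiable type space therefore has at least one irreducible prime experiment. If $\D=\mathcal P$, every menu $M$ is prime. Indeed, $M$ is informative, and any menu $N\subsetneq M$ separates two preferences with a common top alternative in $M\setminus N$.

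\subsection{Preliminary observations}

Let $\E$ be the set of pairs of preferences in $\D$ that differ by one adjacent swap. These are the \emph{edges}, and all paths are understood to use them. The \emph{label} $\lambda(e)$ of an edge $e$ is the swapped pair. Its \emph{lower set} $A(e)$ consists of that pair and all alternatives ranked below it. A menu \emph{distinguishes} $e$ if the endpoints of $e$ choose differently from it. This happens exactly when the menu contains the swapped pair and nothing ranked above it, which gives the following fact \citep[Lemma A.1]{kumar}. We use it throughout without further mention.

\begin{observation}
A menu $M$ distinguishes $e$ if and only if $\lambda(e)\subseteq M\subseteq A(e)$.
\end{observation}

Let $\Eh_\M$ be the set of edges distinguished by some menu of $\M$. We say that $\M$ \emph{identifies} this set of edges, and call such sets \emph{identifiable}. The \emph{boundary} $\partial T$ of a type space consists of the edges joining different types. The type space is \emph{connected} if any two preferences of the same type are joined by a path within that type.

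A path is \emph{without restoration} if it swaps no pair twice. Such a path preserves every comparison on which its endpoints agree. A domain is \emph{isometric} if any two of its preferences are joined by a path without restoration. These are exactly the domains on which the problem can be reduced to edges.

\begin{observation}\label{iso}
A domain is isometric if and only if all its identifiable type spaces are connected. On an isometric domain, $\M$ identifies $T$ if and only if $T$ is connected and $\partial T=\Eh_\M$.
\end{observation}

The proof is in Appendix~\ref{p-iso}. Finally, we say what it means to test a few alternatives at a time. For disjoint $W,B\subseteq X$, the \emph{window}
\[
\E(W,B)=\{e\in\E:\lambda(e)\subseteq W,\ A(e)\setminus W=B\}
\]
collects the swaps within $W$ that have $B$ below them and $X\setminus(W\cup B)$ above them. Its \emph{width} is $|W|$, and it is \emph{proper} if $W\neq X$. A set $\Eh\subseteq\E$ is \emph{matched} on a window if, for some experiment $\M$, the sets $\Eh$ and $\Eh_\M$ contain the same edges of that window. The experiment may vary with the window.

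\section{Examples Illustrating the Main Result}\label{examples}

The first example shows why four alternatives are needed. For $n=4$, its boundary is the edge set in Example~3.1 of \citet{kumar}.

\begin{example}\label{four}
Let $\D=\mathcal P$ and fix distinct $x,y,z,w\in X$. Call $\{x,z\}$, $\{x,w\}$, $\{y,z\}$ and $\{y,w\}$ the cross pairs. A type records the comparison in each cross pair. It also records the comparison of $x$ and $y$, but only when both are preferred to both $z$ and $w$. The boundary $\Et$ consists of all edges with a cross label, together with the edges $e$ labeled $\{x,y\}$ for which $z,w\in A(e)$.

Suppose an experiment identifies $\Et$. One of its menus distinguishes a swap of $x$ and $y$ in the top two positions. This menu must contain $z$, since otherwise it also distinguishes a swap of $x$ and $y$ below $z$. It must likewise contain $w$. But then it distinguishes a swap of $z$ and $w$ in the top two positions, which is not in $\Et$. So $\Et$ is not identifiable.

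Yet $\Et$ is matched on every window of width at most three. If $W$ omits $x$ or $y$, use the four cross pairs as menus. If $W$ omits $z$ or $w$, add the menu $\{x,y,z,w\}$. \hfill$\square$
\end{example}

The second example shows why prime menus are needed.

\begin{example}\label{peak}
Let $X=\{1,2,3\}$ and let $\D=\{123,213,231,321\}$ be the single-peaked domain. Both $\{X\}$ and $\{\{1,2\},\{2,3\}\}$ reveal exactly the peak, and both are irreducible. Only the second is prime. The edge $e=\{123,213\}$ has lower set $X$, and no other edge has the same label. On the unrestricted domain this configuration would force the menu $X$. Here it does not, because no admissible swap of $1$ and $2$ takes place below $3$. \hfill$\square$
\end{example}

The third example shows that an isometric domain need not admit any local test.

\begin{example}\label{cycle}
Take a path without restoration from a preference to its reverse. Let $\D$ consist of the preferences on this path and their reverses. Such domains arise when the alternatives are generic points in the plane and utility is linear. The graph is a cycle of length $2\binom n2$ on which the same sequence of distinct labels appears twice, so $\D$ is isometric.

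Each pair labels exactly two edges. Every other alternative lies above the pair in one of them and below it in the other. A proper window therefore contains at most one edge with each label, and binary menus match \emph{every} set of edges on it.

Now cut two edges with different labels, and let the two resulting arcs be the types. An identifying experiment would contain a menu from which one type chooses some $a$ and the other some $b\neq a$. Both cut edges would then be labeled $\{a,b\}$. So this type space is not identifiable. \hfill$\square$
\end{example}

\section{The Main Result}\label{result}

For a pair $p$ of alternatives, let
\[
\A_p=\{A(e):e\in\E,\ \lambda(e)=p\}.
\]

\begin{definition}
A domain is \emph{regular} if it is isometric and, for every pair $p$, the family $\A_p$ is closed under intersection.
\end{definition}

The unrestricted domain is regular, since there $\A_p$ contains every superset of $p$. The domain in Example~\ref{peak} is regular as well. Section~\ref{domains} gives many more examples.

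Let $e$ and $e'$ be edges with the same label. We call $e'$ a \emph{copy} of $e$ if $A(e')=A(e)$. We call it a \emph{$z$-lift} of $e$, or simply a lift, if $z\in A(e)$ and $A(e')=A(e)-z$. Thus a lift performs the same swap with one more alternative above it. Define
\[
N(e)=\lambda(e)\cup\{z: e\text{ has a $z$-lift}\}.
\]
Fix $\Eh\subseteq\E$ and $e\in\Eh$. An alternative $z$ is \emph{pivotal} for $e$ if some $z$-lift of $e$ lies outside $\Eh$. The edge $e$ is \emph{minimal} in $\Eh$ if none of its lifts belongs to $\Eh$.

\begin{definition}
A set $\Eh\subseteq\E$ satisfies \emph{local consistency} if the following hold for all edges $e$ and $f$.
\begin{enumerate}
\item[(L1)] If a copy or a lift of $e$ belongs to $\Eh$, then $e\in\Eh$.
\item[(L2)] If $e\in\Eh$, $A(f)=A(e)$, and every member of $\lambda(f)\setminus\lambda(e)$ is pivotal for $e$, then $f\in\Eh$.
\end{enumerate}
\end{definition}

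Rule (L2) expresses the reasoning of Example~\ref{four}. A menu responsible for $e$ must contain each pivotal alternative, and then it cannot avoid distinguishing $f$.

\begin{theorem}\label{main}
Let $\D$ be a regular domain and let $\Eh\subseteq\E$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\Eh$ is identifiable.
\item $\Eh$ is matched on every window of width at most four.
\item $\Eh$ satisfies local consistency.
\end{enumerate}
When these hold,
\[
\M^*=\{N(e): e\text{ is minimal in }\Eh\}
\]
is the unique irreducible prime experiment that identifies $\Eh$. It is contained in every prime identifying experiment. Every identifying experiment, prime or not, contains a superset of each menu of $\M^*$.
\end{theorem}

The proof is in Appendix~\ref{p-main}. It also shows that the prime menus are exactly the sets $N(e)$. By Example~\ref{four}, four cannot be replaced by three for any $n\geq4$.

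Among prime identifying experiments, $\M^*$ minimizes every cost that does not fall when menus are added. Among all identifying experiments, it minimizes the size of the largest menu. It need not minimize the number of menus if non-prime menus are allowed, as Example~\ref{peak} shows. When $\D=\mathcal P$, all menus are prime and $N(e)=A(e)$, so we recover Kumar's experiment and its optimality.

The next theorem is the converse. It assumes nothing about the domain.

\begin{theorem}\label{exact}
A domain is regular if and only if each of its identifiable type spaces is connected and is identified by a unique irreducible prime experiment.
\end{theorem}

The restriction to prime menus cannot be removed from any substantial extension of the theory.

\begin{proposition}\label{rigid}
Suppose that $\D$ contains two preferences with different top alternatives. If each identifiable type space is connected and is identified by a unique irreducible experiment, then $\D=\mathcal P$.
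\end{proposition}

These results are proved in Appendices~\ref{p-exact} and~\ref{p-rigid}.

On the unrestricted domain, windows can be replaced by single faces of the permutohedron. A \emph{$k$-block} is the set of $k!$ preferences obtained from one preference by permuting $k$ consecutively ranked alternatives. We regard it as the permutohedron on those alternatives, so a $3$-block is a hexagon. A \emph{square} is the cycle generated by two disjoint adjacent swaps. The following corollary, proved in Appendix~\ref{p-faces}, says that Kumar's four-alternative example is the only obstruction beyond squares and hexagons, whatever the size of $X$.

\begin{corollary}\label{faces}
Let $\D=\mathcal P$. A set $\Eh\subseteq\E$ is identifiable if and only if
\begin{enumerate}[(a)]
\item whenever it contains an edge of a square, it contains the opposite edge;
\item its restriction to each $3$-block is identifiable; and
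\item its restriction to a $4$-block is never a relabeling of the set $\Et$ of Example~\ref{four}.
\end{enumerate}
\end{corollary}

\section{A Characterization of Identifiable Type Spaces}\label{typesec}

Identifiability keeps its incentive interpretation on any domain, by the argument of \citet[Proposition 1]{ach}. A mechanism with acts assigns an alternative to each reported type in each state. Regard the alternatives attainable in a state as a menu. Incentive compatibility says that the truthful report obtains the best element of every such menu, and that different types receive different acts. This says exactly that the menus identify the type space.

Objective lotteries can elicit more. Following \citet{ach}, call $T$ \emph{elicitable with lotteries} if each type $t$ can be assigned a lottery $g(t)$ over $X$ with the following property. For every $P\in\D$ and every $t'\neq t(P)$, the lottery $g(t(P))$ differs from $g(t')$ and first-order stochastically dominates it under $P$. On regular domains, one condition on three alternatives accounts for the entire gap between acts and lotteries.

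\begin{corollary}\label{types}
Let $T$ be a type space on a regular domain. The following are equivalent:
\begin{enumerate}[(i)]
\item $T$ is identifiable.
\item $T$ is connected and $\partial T$ satisfies local consistency.
\item $T$ is elicitable with lotteries, and an edge belongs to $\partial T$ whenever one of its lifts does.
\end{enumerate}
In that case, the experiment $\M^*$ constructed from $\partial T$ is the unique irreducible prime experiment that identifies $T$.
\end{corollary}

The proof is in Appendix~\ref{p-types}.

\section{Applications}\label{apps}

\subsection{Regular domains}\label{domains}

A \emph{never-chosen restriction} specifies a menu $S$ and an alternative $z\in S$, and requires $\dom_P(S)\neq z$. Dominance is the case $|S|=2$. Single-dippedness on a line says that the middle element of any triple is never chosen from it. A preference is \emph{single-peaked on a tree} with vertex set $X$ if each of its upper contour sets is connected in the tree.

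\begin{proposition}\label{regular}
The following domains are regular:
\begin{enumerate}[(a)]
\item the set of all preferences obeying a given list of never-chosen restrictions, provided it is nonempty;
\item the set of all preferences that are single-peaked on a given tree;
\item the set of preferences on a path without restoration, in particular any maximal single-crossing domain.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{p-regular}. It computes the families $\A_p$ in case (b). The prime menus there are the edges of the tree and the sets, of size at least two, formed by all outside neighbors of a subtree. If the tree is a line, no edge has a lift. Corollary~\ref{types} then shows that, for single-peaked preferences on a line, lotteries elicit no more than acts do. Every type space that either can elicit is identified by a unique set of binary menus.

\subsection{Choosing several alternatives}

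A planner may instead ask for the $k$ best alternatives in a menu $M$, without their order. Denote this question by $(M,k)$, where $1\leq k<|M|$. A \emph{$K$-experiment} is a set of questions with $k\leq K$, and we allow $K=\infty$. Induced type spaces and matching are defined as before. The case $K=1$ is the model studied so far. It turns out to be the only case with a local test.

\begin{theorem}\label{setvalued}
Let $\D=\mathcal P$. Suppose that $2\leq K\leq n-2$, or that $K=\infty$ and $n\geq 6$ is even. There is a connected type space that no $K$-experiment induces, although its boundary is matched by a $K$-experiment on every proper window.
\end{theorem}

The proof is in Appendix~\ref{p-set}. Together with Theorem~\ref{main}, it shows that windows of a width independent of $n$ decide identifiability by $K$-experiments if and only if $K=1$.

\appendix
\section{Appendix}

\subsection{Proof of Observation~\ref{iso}}\label{p-iso}

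Let $\D$ be isometric, and suppose $P$ and $Q$ make the same choices in an experiment. They agree on the comparison between each chosen alternative and the other members of its menu. A path without restoration preserves these comparisons, so it stays within their type.

Conversely, suppose that all identifiable type spaces are connected, and let $P\neq Q$. Consider the experiment consisting of the binary menus on which $P$ and $Q$ agree. Some path joins them within their common type. Its first step swaps a pair on which they disagree, and so reduces the number of disagreements by one. Induction on this number gives a path without restoration.

For the last statement, note that $\partial\mathcal R_\M=\Eh_\M$. A connected type space is determined by its boundary, because its types are the components left when the boundary is deleted. \qed

\subsection{Proof of Theorem~\ref{main}}\label{p-main}

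A \emph{lower contour set} of $P$ is the set of its last $k$ alternatives, for some $0\leq k\leq n$. Let $\Lo$ be the family of lower contour sets of preferences in $\D$. Let $L_P(x)$ consist of $x$ and the alternatives below $x$ in $P$.

We use the following remark twice. Suppose $L_Q(x)\subseteq L_P(x)$. Along a path without restoration from $P$ to $Q$, the members of $L_P(x)\setminus L_Q(x)$ overtake $x$ one at a time, and no other swap involves $x$. The step at which $v$ overtakes $x$ is an edge labeled $\{x,v\}$. Its lower set is the set $L(x)$ just before that step.

\begin{lemma}\label{diamond}
Let $\D$ be isometric, and let $x,y\in A$ be distinct. Then $A\in\A_{\{x,y\}}$ if and only if $A$, $A-x$, $A-y$ and $A-x-y$ all belong to $\Lo$.
\end{lemma}

\begin{proof}
The four sets are lower contour sets of the endpoints of any edge with label $\{x,y\}$ and lower set $A$.

For the converse, we first show that if $x\in B$ and $B,B-x\in\Lo$, then $L_R(x)=B$ for some $R\in\D$. Take a path without restoration from a preference with lower contour set $B$ to one with lower contour set $B-x$. All of $X\setminus B$ stays above all of $B-x$ along it. Let $R$ be the first preference on the path that ranks $x$ above all of $B-x$. If $R$ is the initial preference, then $L_R(x)=B$. Otherwise $x$ has just passed some $v\in B-x$ and is immediately above $v$. All of $X\setminus B$ is then above $x$, and again $L_R(x)=B$.

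Taking $B=A$ and $B=A-y$ gives $P,Q\in\D$ with $L_P(x)=A$ and $L_Q(x)=A-y$. By the remark, a path without restoration from $P$ to $Q$ contains an edge with label $\{x,y\}$ and lower set $A$.
\end{proof}

For the rest of this subsection, $\D$ is regular.

\begin{lemma}\label{chain}
Let $A,B\in\A_p$.
\begin{enumerate}[(a)]
\item If $B\subsetneq A$, then $B+v\in\A_p$ for some $v\in A\setminus B$. Hence $B$ and $A$ are joined by a chain in $\A_p$ that adds one alternative at a time.
\item If $A\not\subseteq B$, then $A-z\in\A_p$ for some $z\in A\setminus B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $p=\{x,y\}$. Let $\{P,P'\}$ and $\{Q,Q'\}$ be edges labeled $p$ with lower sets $A$ and $B$, where $P$ and $Q$ rank $x$ above $y$. Then
\[
L_P(x)=A,\quad L_Q(x)=B,\quad L_{P'}(x)=A-y,\quad L_{Q'}(x)=B-y.
\]
On a path without restoration from $P$ to $Q$, let $v$ be the last member of $A\setminus B$ to overtake $x$. Then $B+v\in\A_{\{x,v\}}$.

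The same $v$ also overtakes $x$ on a path without restoration from $P'$ to $Q'$. This gives $C\in\A_{\{x,v\}}$ with $B+v-y\subseteq C\subseteq A-y$. By regularity,
\[
B+v-y=(B+v)\cap C\in\A_{\{x,v\}}.
\]
Lemma~\ref{diamond}, applied to the pair $\{x,v\}$, shows that $B+v$, $B+v-x$, $B+v-y$ and $B+v-x-y$ belong to $\Lo$. Applied to $p$, it then gives $B+v\in\A_p$.

(b) Use the last step of a chain from $A\cap B$ to $A$.
\end{proof}

\begin{lemma}\label{cube}
Let $e$ be an edge.
\begin{enumerate}[(a)]
\item $A(e)\setminus S\in\Lo$ for every $S\subseteq N(e)$. Hence $A(e)\setminus S\in\A_q$ for every pair $q\subseteq N(e)$ and every $S\subseteq N(e)\setminus q$.
\item If $A(f)=A(e)$ and $\lambda(f)\subseteq N(e)$, then $N(f)=N(e)$.
\item The menu $N(e)$ distinguishes an edge $h$ if and only if $\lambda(h)\subseteq N(e)$ and $A(e)\subseteq A(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For nonempty $S\subseteq N(e)\setminus\lambda(e)$, regularity gives
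\[
A(e)\setminus S=\bigcap_{z\in S}(A(e)-z)\in\A_{\lambda(e)}.
\]
The set $A(e)$ itself also lies in $\A_{\lambda(e)}$. Both assertions now follow from Lemma~\ref{diamond}.

(b) By (a), $f$ has a $z$-lift for each $z\in N(e)\setminus\lambda(f)$. So $N(e)\subseteq N(f)$. In particular $\lambda(e)\subseteq N(f)$, and exchanging the roles of $e$ and $f$ gives the reverse inclusion.

(c) The condition is sufficient because $N(e)\subseteq A(e)$. Conversely, suppose $\lambda(h)\subseteq N(e)\subseteq A(h)$. By (a), there is an edge $f$ with $\lambda(f)=\lambda(h)$ and $A(f)=A(e)$. If $A(e)\not\subseteq A(h)$, Lemma~\ref{chain}(b) gives some $z\in N(f)\setminus A(h)$. This is impossible, since $N(f)=N(e)\subseteq A(h)$ by (b).
\end{proof}

\medskip\noindent\textbf{Necessity.} Let $\M$ identify $\Eh$. A menu that distinguishes a copy or a lift of $e$ distinguishes $e$, so (L1) holds. Next, let $M\in\M$ distinguish $e$. If $z\notin M$, then $M$ distinguishes every $z$-lift of $e$. Therefore
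\begin{equation}\label{pivot}
M\text{ contains every alternative that is pivotal for }e.
\end{equation}
Under the hypotheses of (L2), this gives $\lambda(f)\subseteq M\subseteq A(e)=A(f)$, so $f\in\Eh$. Every identifiable set is thus locally consistent.

Clearly (i) implies (ii). To see that (ii) implies (iii), consider a violation of local consistency. A violation of (L1) involves an edge $e$ and a copy or $z$-lift of it. Put $W=\lambda(e)$ or $W=\lambda(e)+z$, respectively. A violation of (L2) involves $e$, $f$ and at most two lifts of $e$. Put $W=\lambda(e)\cup\lambda(f)$. In each case, all the edges involved lie in the window $\E(W,A(e)\setminus W)$, which has width at most four. An experiment $\M$ matching $\Eh$ there would make $\Eh_\M$ violate local consistency, which we have just excluded.

\medskip\noindent\textbf{Sufficiency.} Let $\Eh$ be locally consistent. We show that $\M^*$ identifies it.

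Let $h\in\Eh$. Pass repeatedly to a lift in $\Eh$ until none is available. This ends at a minimal edge $e$ with $\lambda(e)=\lambda(h)$ and $A(e)\subseteq A(h)$. The menu $N(e)\in\M^*$ distinguishes $h$.

Conversely, let $e$ be minimal and let $N(e)$ distinguish $h$. By Lemma~\ref{cube}(c), $\lambda(h)\subseteq N(e)$ and $A(e)\subseteq A(h)$. By Lemma~\ref{cube}(a), there is an edge $f$ with $\lambda(f)=\lambda(h)$ and $A(f)=A(e)$. Since $e$ is minimal, every member of $N(e)\setminus\lambda(e)$ is pivotal for $e$. So $f\in\Eh$ by (L2). Applying (L1) along a chain from $A(f)$ to $A(h)$, as given by Lemma~\ref{chain}(a), yields $h\in\Eh$.

\medskip\noindent\textbf{Prime menus.} Let $\M$ identify $\Eh$, and let $e$ be minimal in $\Eh$. By \eqref{pivot},
\begin{equation}\label{force}
\text{every menu of $\M$ that distinguishes $e$ contains }N(e).
\end{equation}
Some menu of $\M$ distinguishes $e$, so this proves the last sentence of the theorem.

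For any edge $e$, the menu $N(e)$ distinguishes $e$ and none of its lifts. So $e$ is minimal in $\Eh_{\{N(e)\}}$. By \eqref{force}, any experiment inducing $\mathcal R_{\{N(e)\}}$ contains a superset of $N(e)$. Hence $N(e)$ is prime.

Conversely, let $M$ be prime. The set $\Eh_{\{M\}}$ is identified by its own experiment $\M^*$, whose menus are subsets of $M$ by \eqref{force}. By Observation~\ref{iso}, this experiment induces $\mathcal R_{\{M\}}$. Since $M$ is prime, one of its menus equals $M$. So $M=N(e)$ for some edge $e$.

\medskip\noindent\textbf{Uniqueness.} Let $\M$ be a prime experiment identifying $\Eh$, and let $e$ be minimal in $\Eh$. Some menu $N(e')\in\M$ distinguishes $e$. Lemma~\ref{cube}(c) gives $\lambda(e)\subseteq N(e')$ and $A(e')\subseteq A(e)$. By \eqref{force}, $N(e)\subseteq N(e')\subseteq A(e')$.

By Lemma~\ref{cube}(a), some edge has label $\lambda(e)$ and lower set $A(e')$. The menu $N(e)$ distinguishes this edge, so $A(e)\subseteq A(e')$ by Lemma~\ref{cube}(c). Thus $A(e)=A(e')$, and Lemma~\ref{cube}(b) gives $N(e)=N(e')\in\M$.

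We have shown that $\M^*\subseteq\M$. In particular, no proper subset of $\M^*$ identifies $\Eh$, so $\M^*$ is irreducible. Any menu of $\M\setminus\M^*$ can be deleted without changing the distinguished edges, and hence, by Observation~\ref{iso}, without changing the type space. So $\M^*$ is the only irreducible prime experiment identifying $\Eh$. \qed

\subsection{Proof of Theorem~\ref{exact}}\label{p-exact}

On a regular domain, the conclusion follows from Observation~\ref{iso} and Theorem~\ref{main}. Conversely, connectedness implies that $\D$ is isometric, by Observation~\ref{iso}. Suppose that $A,B\in\A_p$ but $C=A\cap B\notin\A_p$. We construct a type space with two irreducible prime experiments. Call an edge labeled $p$ a $p$-edge.

Let $\mathcal B$ be the set of prime binary menus other than $p$. A binary menu fails to be prime only if all of $\D$ agrees on it. So $\mathcal B$ separates any two distinct preferences that do not form a $p$-edge, and it distinguishes no $p$-edge. The type space induced by an experiment containing $\mathcal B$ therefore depends only on which $p$-edges it distinguishes.

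Let $S$ be a menu that distinguishes some $p$-edge. We claim that some prime menu $S^\circ$ distinguishes exactly the same $p$-edges as $S$. Replace $S$ by prime menus contained in $S$ that together induce the same type space. One of them, $S^\circ$, distinguishes a $p$-edge, so $p\subseteq S^\circ\subseteq S$. These inclusions show that it distinguishes every $p$-edge that $S$ does. It distinguishes no others, because the collection containing it induces $\mathcal R_{\{S\}}$.

Now consider the prime experiments
\[
\M_1=\mathcal B\cup\{C^\circ\},\qquad
\M_2=\mathcal B\cup\{E^\circ:E\in\A_p,\ C\subseteq E\}.
\]
The $p$-edges distinguished by either one are those whose lower set contains $C$. So they induce the same type space $T$. Each contains an irreducible experiment identifying $T$. The one inside $\M_1$ includes $C^\circ$, because $\mathcal B$ distinguishes no $p$-edge.

It remains to check that $C^\circ\notin\M_2$. Certainly $C^\circ\notin\mathcal B$. The menu $C^\circ$ distinguishes the $p$-edges with lower sets $A$ and $B$. If $C^\circ=E^\circ$ for some $E\in\A_p$ containing $C$, then $E\subseteq A\cap B$. This gives $C=E\in\A_p$, a contradiction. The two irreducible prime experiments are therefore different. \qed

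\subsection{Proof of Proposition~\ref{rigid}}\label{p-rigid}

By Theorem~\ref{exact}, $\D$ is regular. The experiment $\{X\}$ is irreducible, because not all top alternatives coincide. By uniqueness, $X$ is prime. Hence $X=N(e)$ for some edge $e$, as shown in Appendix~\ref{p-main}. Lemma~\ref{cube}(a) then shows that $\Lo$ contains every subset of $X$. The following lemma completes the proof.

\begin{lemma}
If $\D$ is isometric and $\Lo$ contains every subset of $X$, then $\D=\mathcal P$.
\end{lemma}

\begin{proof}
We use induction on $|X|\geq1$, the first case being trivial. Deleting an alternative $v$ from all preferences preserves both hypotheses. So every order on $X-v$ extends to a member of $\D$.

For $P\in\mathcal P$, call the set of preferences obtained by repositioning $v$ in $P$ the $v$-line through $P$. We have just seen that it meets $\D$. It does so in an interval of positions, because a path without restoration between two preferences on the line must follow the line.

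Suppose that $P\notin\D$. For each $v$, the interval lies entirely on one side of $P$. Let $H(P)$ be the set of alternatives that must be lowered to reach $\D$. All other alternatives must be raised.

We claim that $H(P)=H(P')$ whenever $P,P'\notin\D$ differ by one adjacent swap, say of $a$ and $b$. If $v\in\{a,b\}$, then $P$ and $P'$ are neighbors on the same $v$-line, so they lie on the same side of the interval. Now let $v\notin\{a,b\}$, so that $v$ has the same rank $r$ in $P$ and $P'$. Suppose $v\in H(P)\setminus H(P')$. Then some $Q\in\D$ arises by lowering $v$ in $P$, and some $Q'\in\D$ arises by raising $v$ in $P'$. A path without restoration from $Q$ to $Q'$ swaps only $\{a,b\}$ and pairs containing $v$. At some point on it, $v$ has rank $r$. The preference at that point is $P$ or $P'$, a contradiction. The claim follows by symmetry.

Put $H=H(P)$. Starting from $P$, raise a member of $H$ by one position, or lower a member of $X\setminus H$ by one position. The result is still outside $\D$, and by the claim it has the same set $H$. So such moves can be repeated indefinitely. They reach every preference that ranks $H$ above $X\setminus H$: move the members of $H$ to the top, and then the others to the bottom, one at a time in a suitable order. Hence $X\setminus H\notin\Lo$, a contradiction.
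\end{proof}

\subsection{Proof of Corollary~\ref{faces}}\label{p-faces}

Let $\M$ identify $\Eh$. Opposite edges of a square are copies, so (a) holds. To identify the restriction of $\Eh$ to a block, discard the menus containing an alternative ranked above the block. Intersect the remaining menus with the set of permuted alternatives, and drop any intersection with fewer than two elements. This gives (b) and, by Example~\ref{four}, also (c).

Conversely, assume (a)--(c). Two copies differ by reordering the alternatives above and below their label, so a sequence of squares links them. By (a), membership in $\Eh$ depends only on the label and the lower set. Any instance of (L1), and any instance of (L2) in which the two labels intersect, can therefore be placed in one $3$-block. These instances hold by (b).

Suppose (L2) fails with disjoint labels $\lambda(e)=\{x,y\}$ and $\lambda(f)=\{z,w\}$. Consider a $4$-block in which these alternatives occupy the top four positions of $A(e)$. Write $[ab\,|\,V]$ for an edge of the block that swaps $a$ and $b$, where $V$ lists those of the four alternatives that lie above the swap. Then $[xy\,|\,\emptyset]\in\Eh$, while $[xy\,|\,z]$, $[xy\,|\,w]$ and $[zw\,|\,\emptyset]$ lie outside $\Eh$. By (L1), so do $[xy\,|\,zw]$ and all edges of the block labeled $\{z,w\}$. Now apply (L2) to intersecting labels three times.
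\begin{itemize}
\item Since $z$ is pivotal for $[xy\,|\,\emptyset]$, we have $[xz\,|\,\emptyset]\in\Eh$.
\item Next, $[xz\,|\,w]\in\Eh$. Otherwise $w$ is pivotal for $[xz\,|\,\emptyset]$, which forces $[zw\,|\,\emptyset]\in\Eh$.
\item Finally, $[xz\,|\,wy]\in\Eh$. Otherwise $y$ is pivotal for $[xz\,|\,w]$, which forces $[xy\,|\,w]\in\Eh$.
\end{itemize}
By (L1), every edge of the block labeled $\{x,z\}$ is in $\Eh$. The other three cross pairs are symmetric. So the restriction of $\Eh$ to the block is $\Et$, contrary to (c). Thus $\Eh$ is locally consistent, and Theorem~\ref{main} applies. \qed

\subsection{Proof of Corollary~\ref{types}}\label{p-types}

The equivalence of (i) and (ii), and the uniqueness statement, follow from Observation~\ref{iso} and Theorem~\ref{main}.

Assume (i). If there is only one type, (iii) is trivial. Otherwise, draw a menu uniformly from an identifying experiment, and award the reported type's choice from it. Compared with any false report, the truthful report does at least as well in every menu and strictly better in one. So $T$ is elicitable with lotteries. The condition on lifts is part of (L1).

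Assume (iii), with lotteries $g(t)$. For $A\in\Lo$, let $F(A)=\min_{t\in T}g(t)(A)$. By stochastic dominance, $g(t(P))(A)=F(A)$ whenever $A$ is a lower contour set of $P$. For $p=\{x,y\}$ and $A\in\A_p$, put
\[
\delta(p,A)=F(A)-F(A-x)-F(A-y)+F(A-x-y).
\]
Let $e=\{P,P'\}$ have label $p$ and lower set $A$, where $P$ ranks $x$ above $y$. Comparing the lower contour sets of $P$ and $P'$ shows that $g(t(P'))$ is obtained from $g(t(P))$ by moving probability $\delta(p,A)$ from $x$ to $y$. Hence $\delta(p,A)\geq0$, with strict inequality if and only if $e\in\partial T$. In particular, membership in $\partial T$ is the same for copies. Together with the condition on lifts, this gives (L1).

Next, let $P$ and $Q$ have the same type, and take a path without restoration from $P$ to $Q$. Each step moves nonnegative probability from an alternative to one that $P$ ranks lower. The lottery is the same at both ends, so expected utility, for any utility function representing $P$, has not fallen. Hence every step moves probability zero. The path stays in the type, and $T$ is connected.

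Finally, let $e$ and $f$ satisfy the hypotheses of (L2). Write $p=\lambda(e)$, $q=\lambda(f)$ and $A=A(e)$. Since $p\cup q\subseteq N(e)$, Lemma~\ref{cube}(a) ensures that all the following terms are defined:
\[
\sum_{S\subseteq q\setminus p}(-1)^{|S|}\delta(p,A\setminus S)
=\sum_{S\subseteq p\cup q}(-1)^{|S|}F(A\setminus S)
=\sum_{S\subseteq p\setminus q}(-1)^{|S|}\delta(q,A\setminus S).
\]
The members of $q\setminus p$ are pivotal for $e$. By (L1), all terms on the left with $S\neq\emptyset$ therefore vanish, and the left side equals $\delta(p,A)>0$. If $f\notin\partial T$, then (L1) makes every term on the right vanish. So $f\in\partial T$, which proves (L2) and hence (ii). \qed

\subsection{Proof of Proposition~\ref{regular}}\label{p-regular}

To prove that a domain is isometric, it suffices to find, for any distinct $P,Q\in\D$, a neighbor of $P$ in $\D$ that is obtained by swapping a pair on which $P$ and $Q$ disagree.

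(a) Let $A$ be a lower contour set of $P\in\D$, and let $z$ be the best element of $A$ under some $Q\in\D$. We claim that moving $z$ upward within the positions of $A$ keeps $P$ in $\D$. A newly violated restriction would have to forbid choosing $z$ from a menu $S\subseteq A$. But $Q$ chooses $z$ from any such menu, so no such restriction is on the list.

For distinct $P$ and $Q$, let $A$ be what remains after their longest common initial segment. Moving $Q$'s best element of $A$ up by one position in $P$ gives the required neighbor.

Now let $e$ and $f$ have the same label, with $A(e)\not\subseteq A(f)$. Let $z$ be the best element of $A(e)$ under an endpoint of $f$. Then $z\notin A(f)$. Moving $z$ to the top of $A(e)$ at both endpoints of $e$ gives a $z$-lift of $e$. Repeating this step ends at an edge with lower set $A(e)\cap A(f)$.

(b) Suppose that distinct $P$ and $Q$ have the same peak. Let $z$ be the first alternative in $Q$ after their longest common initial segment, and move $z$ up by one position in $P$. The only new upper contour set is the union of an upper contour set of $P$ and one of $Q$, both containing the peak. It is therefore connected.

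If the peaks differ, let $a$ be the peak of $P$, and let $z$ be the neighbor of $a$ in the direction of the peak of $Q$. The alternatives above $z$ in $P$ form a subtree that contains $a$ but not $z$. The tree path from the peak of $Q$ to any of them passes through $z$, so $Q$ ranks $z$ above all of them. Moving $z$ up by one position in $P$ creates an upper contour set $V+z$, where $V$ is empty or a subtree containing $a$. This set is connected. So the domain is isometric.

By Lemma~\ref{diamond}, a set $U$ avoiding $x$ and $y$ is the complement of a member of $\A_{\{x,y\}}$ if and only if $U$, $U+x$, $U+y$ and $U+x+y$ are connected, where the empty set counts as connected. If $x$ and $y$ are adjacent in the tree, only $U=\emptyset$ qualifies. Otherwise, the qualifying sets are the subtrees that avoid $x$ and $y$ and contain the interior of the path between them. These are closed under union, so their complements are closed under intersection.

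(c) Every subpath is without restoration, and each pair labels at most one edge. \qed

\subsection{Proof of Theorem~\ref{setvalued}}\label{p-set}

Fix a pair $p$ and put $Y=X\setminus p$. The \emph{upper set} of an edge $e$ labeled $p$ is $X\setminus A(e)\subseteq Y$. Given a family $\Z$ of subsets of $Y$, form a type space $T$ by merging the two endpoints of each $p$-edge whose upper set is in $\Z$. These edges are pairwise disjoint. So $T$ is connected, and $\partial T$ consists of all the remaining edges.

A question $(M,k)$ distinguishes $e$ if and only if $\lambda(e)\subseteq M$ and $|M\setminus A(e)|=k-1$. A question that distinguishes the $p$-edges with upper set $U$ thus has the form $(p\cup S,|U\cap S|+1)$, with $S\subseteq Y$. Say that $S$ \emph{separates} $U$ from a family $\Z'$ if
\[
|U\cap S|\leq K-1\quad\text{and}\quad |U\cap S|\neq|V\cap S|\ \text{ for all }V\in\Z'.
\]
If some $U\notin\Z$ cannot be separated from $\Z$, then no $K$-experiment induces $T$.

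Edges with labels other than $p$ can be distinguished by their own binary menus, which distinguish no $p$-edge. So $\partial T$ is matched on a window provided that each upper set $U\notin\Z$ occurring there can be separated from the members of $\Z$ occurring there. If a proper window contains $p$-edges, then some $v\in Y$ lies outside $W$. This $v$ belongs either to all the occurring upper sets or to none of them.

\medskip\noindent\textbf{Finite $K$.} Partition $Y$ into nonempty sets $B_1,\dots,B_K$, and let $\Z=\{Y\setminus B_i:1\leq i\leq K\}$. The set $Y$ cannot be separated from $\Z$. Indeed, any $S$ with $|S|\leq K-1$ misses some $B_i$, and then $|(Y\setminus B_i)\cap S|=|S|$.

Every other $U\notin\Z$ can be separated from all of $\Z$. Put $C=Y\setminus U\neq\emptyset$. If $C$ meets two of the sets $B_i$, take $S=C$. Then $U$ misses $S$, and every member of $\Z$ meets it. Otherwise $C\subsetneq B_i$ for some $i$. Take $S=\{c,b\}$ with $c\in C$ and $b\in B_i\setminus C$. Then $|U\cap S|=1$, while each member of $\Z$ contains either none or both of the elements of $S$.

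It remains to treat $U=Y$ in a proper window. If $Y$ occurs, then $v$ belongs to every occurring set. Say $v\in B_i$, so that $Y\setminus B_i$ does not occur. Let $S$ contain one element from each $B_j$ with $j\neq i$. Then $|Y\cap S|=K-1$, while $|(Y\setminus B_j)\cap S|=K-2$ for every $j\neq i$.

\medskip\noindent\textbf{The case $K=\infty$.} Partition $Y$ into sets $Y_1$ and $Y_2$ of equal size $r\geq2$. Writing $\triangle$ for symmetric difference, let
\[
\Z=\{Y_2\}\cup\{Y_1\triangle\{u\}:u\in Y\}.
\]
The set $Y_1$ cannot be separated from $\Z$. The choice $S=Y$ fails because of $Y_2$, and a set $S$ omitting $u$ fails because of $Y_1\triangle\{u\}$.

Fix a proper window and an occurring set $U\notin\Z$. Suppose first that $Y_2$ occurs. Then every occurring set differs from $Y_1$ at $v$. The only members of $\Z$ that can occur are $V_1=Y_2$ and $V_2=Y_1\triangle\{v\}$. If $U\triangle V_1$ and $U\triangle V_2$ share an element, let $S$ consist of that element. Otherwise, let $S$ consist of one element from each. In both cases $U$ differs from each $V_j$ at exactly one element of $S$, so $S$ separates $U$ from $\{V_1,V_2\}$.

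Suppose now that $Y_2$ does not occur. If $|U|=r$, take $S=Y$, since each set $Y_1\triangle\{u\}$ has size $r\pm1$. Otherwise, since $U\notin\Z$, one of $U\setminus Y_1$ and $Y_1\setminus U$ has at least two elements. Let $S$ be that set. Then $|U\cap S|$ differs from $|Y_1\cap S|$ by at least two, whereas $|(Y_1\triangle\{u\})\cap S|$ differs from it by at most one. So $S$ separates $U$ from the occurring members of $\Z$. \qed

\end{document}
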